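\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathbb T}
\newcommand{\ui}{u_{\rm in}}
\newcommand{\uti}{u_{t,\rm in}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}

\title{\bf A short proof of Gevrey-class-3 well-posedness for the linearised hyperbolic Prandtl system on a strip,\\ and the role of the upper wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

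\begin{abstract}
\noindent
De Anna, Kortum and Scrobogna stated that the hyperbolic Prandtl system on a strip, linearised at any shear flow $U\in W^{3,\infty}(0,1)$, is well-posed in Gevrey class 3. We give a short proof, based on the energy inequality for two coupled wave equations, which also improves the lifespan and the radii of regularity. The statement needs a correction on the upper wall. With the condition $u|_{y=1}=0$, implicit in the original function spaces, it is false: for $U=1-y$ the problem is ill-posed in every Gevrey class of index larger than 2. We obtain all the original bounds for every $U$ when the inviscid momentum balance is imposed on the upper wall instead. If $U'(1)=0$ the two conditions coincide, and the original statement holds unchanged. If $U(1)\neq0$, the Dirichlet problem is still well-posed in Gevrey class 3, with a different lifespan.
\end{abstract}

\section{Introduction}

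This paper deals with the hyperbolic Prandtl equations, linearised at a shear flow $(U(y),0)$:
\begin{equation}\label{LHP}
\left\{
\begin{aligned}
&(\partial_t+1)\big(\partial_tu+U\partial_xu+U'v\big)-\partial_y^2u=0 &&\text{in }(0,T)\times\T\times(0,1),\\
&\partial_xu+\partial_yv=0 &&\text{in }(0,T)\times\T\times(0,1),\\
&(u,\partial_tu)|_{t=0}=(\ui,\uti) &&\text{in }\T\times(0,1),\\
&u|_{y=0}=v|_{y=0}=0 &&\text{in }(0,T)\times\T.
\end{aligned}
\right.
\end{equation}
Since $v=-\partial_x\int_0^yu$, the term $U'v$ costs one horizontal derivative, and a plain energy estimate closes only for analytic data. The main theorem of De Anna, Kortum and Scrobogna \cite[Theorem~1.4]{DKS} asserts that data of Gevrey class 3 in $x$ suffice. Our purpose is to give a short proof of this result. We also have to correct it, because it does not hold with the boundary condition at $y=1$ that its statement implies.

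\subsection{Gevrey regularity for equations of Prandtl type}

For the classical Prandtl equations, G\'erard-Varet and Dormy \cite{GD} found instabilities with growth rate $|k|^{1/2}$ at horizontal frequency $k$. Dietert and G\'erard-Varet \cite{DG} proved well-posedness in the matching Gevrey class 2, without structural assumptions; see also Li, Masmoudi and Yang \cite{LMY}.

The factor $\partial_t+1$ in \eqref{LHP} comes from a delayed stress law in the spirit of Cattaneo. If it acts on $\partial_tu$ only, one obtains a semilinear model, which Li and Xu \cite{LX} solved in Gevrey class 2. Li, Yang and Zhang \cite{LYZ} treated the full quasilinear system for data of Gevrey class $3/2$ in $x$ and analytic in $y$. For the linearisation \eqref{LHP} on the half-plane, non-monotone profiles can produce growth at the rate $|k|^{1/3}$ for short times \cite{DKS2}. We know of no proof of the Gevrey-3 bound other than that of \cite{DKS}.

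\subsection{The upper wall}\label{sec:wall}

System \eqref{LHP}, which is written as in \cite{DKS}, contains no condition at $y=1$, and one is needed for uniqueness. The solutions in \cite{DKS} take values in $H^1_0(0,1)$, which amounts to
\begin{equation}\label{Dir}
u|_{y=1}=0.
\end{equation}
The proof given there also uses $v|_{y=1}=0$, which does not follow. More precisely (we use the numbering of the arXiv version), the Fourier coefficients in \cite[Section~2.2]{DKS} are taken to satisfy $u_k=v_k=0$ on both walls. In \cite[Section~2.6]{DKS}, the third derivative of an auxiliary function $\psi_k$ is then integrated by parts against $(\partial_t+1)\partial_y\overline{\psi_k}$, without the boundary term
\[
\Big(\int_0^1u_k(t,y)\,dy\Big)\,(\partial_t+1)\partial_y\overline{\psi_k}(t,1).
\]
Theorem~\ref{thm:Dir} below shows that this gap cannot be filled.

The condition that suits every shear flow is the inviscid momentum balance
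\begin{equation}\label{Inv}
\big(\partial_tu+U\partial_xu+U'v\big)\big|_{y=1}=0.
\end{equation}
It holds whenever $u=v=0$ at $y=1$, so it includes the situation considered in the proof of \cite{DKS}. If $U'(1)=0$, it is a transport equation for $u|_{y=1}$. It is then equivalent to \eqref{Dir}, because the initial datum vanishes at $y=1$.

\subsection{Preliminaries and statement of the main results}

We write $\|\cdot\|$ for the norm of $L^2(0,1)$, and $w_k(y)$ for the Fourier coefficients of $w(x,y)$ in $x\in\T$.

\begin{definition}
For $m\ge1$ and $\sigma>0$, the space $\G^m_\sigma L^2$ consists of the functions $w$ with
\[
\|w\|_{\G^m_\sigma L^2}:=\sup_{k\in\mathbb Z}e^{\sigma|k|^{1/m}}\|w_k\|<\infty .
\]
The space $\G^m_\sigma H^1$ consists of the functions with $w|_{y=0}=0$ and $\|w\|_{\G^m_\sigma H^1}:=\|\partial_yw\|_{\G^m_\sigma L^2}<\infty$. Its subspace $\G^m_\sigma H^1_0$ is defined by $w|_{y=1}=0$.
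\end{definition}

\begin{definition}\label{def:weak}
A \emph{weak solution} on $[0,T)$ is a function $u$ such that $u$, $\partial_yu$ and $\partial_tu$ belong to $L^\infty(0,T';L^2(\T\times(0,1)))$ for every $T'<T$, and whose Fourier coefficients satisfy the equations, in the sense of distributions, together with the initial and boundary conditions.
\end{definition}

Each $u_k$ is then continuous up to the boundary and $\partial_t^2u_k$ is locally bounded in time with values in $H^{-1}(0,1)$. Thus all these conditions make sense. Throughout the paper,
\[
M:=\|U'''\|_{L^\infty}+2\|U''\|_{L^\infty},\qquad
K:=1+\sum_{j=0}^3\|U^{(j)}\|_{L^\infty},\qquad
\mathcal N_\sigma:=\|\ui\|_{\G^3_\sigma H^1}+\|\uti\|_{\G^3_\sigma L^2}.
\]

\begin{theorem}\label{thm:main}
Let $U\in W^{3,\infty}(0,1)$, $\ui\in\G^3_\sigma H^1_0$ and $\uti\in\G^3_\sigma L^2$ be real-valued. For $0<\eps<\sigma$, set
\[
\eta(t):=\sigma-\eps-M^{1/3}t,\qquad T:=(\sigma-\eps)M^{-1/3}\in(0,\infty].
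\]
Then \eqref{LHP}, \eqref{Inv} has a unique weak solution on $[0,T)$, and for every $t\in[0,T)$
\begin{equation}\label{main-est}
\|u(t)\|_{\G^3_{\eta(t)}H^1}+\|\partial_tu(t)\|_{\G^3_{\eta(t)}L^2}\le24\max\{1,4/\eps\}^9K^3e^t\,\mathcal N_\sigma.
\end{equation}
If $U'(1)=0$, the same is true for the Dirichlet problem \eqref{LHP}, \eqref{Dir}.
\end{theorem}

For comparison, the radii claimed in \cite{DKS} for $u$ and $\partial_tu$ are
\[
\beta(t)=\frac\sigma4-2^{5/6}M^{1/3}te^{t/3},\qquad\gamma(t)=\beta(t)-\frac\sigma8 .
\]
The lifespan there is $T_\sigma=\sup\{t:\gamma(t)>0\}$, and the bound is $10^4\max\{1,12/\sigma\}^{15}K^3(1+t)^5e^t\mathcal N_\sigma$. The choice $\eps=3\sigma/4$ gives $\eta\ge\beta\ge\gamma$, $T\ge T_\sigma$ and a smaller right-hand side in \eqref{main-est}. Theorem~\ref{thm:main} therefore contains all these bounds.

Our second result describes the Dirichlet problem without the assumption $U'(1)=0$.

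\begin{theorem}\label{thm:Dir}
Consider the problem \eqref{LHP}, \eqref{Dir}.
\begin{enumerate}
\item[(i)] Let $U\in W^{3,\infty}(0,1)$ with $U(1)\ne0$. There are $T_0,C_0>0$, depending only on $U$, such that the conclusion of Theorem~\ref{thm:main} holds with $\eta(t)=\sigma-\eps-C_0t$, with $T=\min\{T_0,(\sigma-\eps)/C_0\}$, and with $C(U,\eps)\mathcal N_\sigma$ on the right of \eqref{main-est}.
\item[(ii)] Let $U=1-y$. There are real data, belonging to $\G^m_\sigma H^1_0\times\G^m_\sigma L^2$ for all $m>2$ and all $\sigma>0$, for which no weak solution exists on any time interval.
\item[(iii)] Let $U=2-y$ and $\sigma>0$. There are real data in $\G^3_\sigma H^1_0\times\G^3_\sigma L^2$ for which no weak solution exists on $[0,\infty)$.
\end{enumerate}
\end{theorem}

In both examples $M=0$, so that \cite[Theorem~1.4]{DKS} would give a global solution. Part (ii) shows that some hypothesis at the upper wall is necessary. Part (iii) shows that the lifespan in (i) cannot be replaced by $T_\sigma$.

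\subsection{Novelty and implications}

The cancellation behind Theorem~\ref{thm:main} is not new. It is due to Dietert and G\'erard-Varet \cite{DG} and was adapted to \eqref{LHP} in \cite{DKS}, where the function $f$ below and its equation already appear. Auxiliary functions are also estimated jointly, by direct energy methods, in \cite{LMY,LYZ}.

What we change is the order of the construction and the boundary conditions. In \cite{DKS} one starts from $u$, solves a Dirichlet problem for $\psi$, and derives a fourth-order equation for $\partial_y\psi$. This is estimated by duality with a backward problem and by a Gronwall lemma with kernel $(t-s)^2$, and the bounds are then carried back to $u$. We start instead from two wave equations, one with Neumann and one with Dirichlet conditions, and \emph{define} $u$ from their solution. The ordinary energy inequality then suffices: no fourth-order equation, backward problem or special Gronwall lemma is needed. The construction also produces the condition \eqref{Inv}.

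Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:Dir}, which it does not use, proves Theorem~\ref{thm:Dir}. Section~\ref{sec:conclusion} comments on the remaining shear flows.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We work at a fixed frequency $k\in\mathbb Z$ and omit the index $k$ until Section~\ref{sec:sum}. Set
\[
D:=\partial_t+1,\qquad Iw(y):=\int_0^yw,\qquad L:=(\partial_t+ikU)D-\partial_y^2,
\]
and note that $\|Iw\|\le\|w\|$. As $v=-ikIu$, the problem \eqref{LHP}, \eqref{Inv} becomes
\begin{gather}
Lu=ikU'DIu,\qquad u|_{y=0}=0,\qquad(u,\partial_tu)|_{t=0}=(\ui,\uti),\label{mode}\\
(\partial_t+ikU)u=ikU'Iu\quad\text{at }y=1.\label{mode-bc}
\end{gather}
With $n:=\max\{1,|k|\}$ and $d:=\|\partial_y\ui\|+\|\uti\|$, the theorem will follow from the next statement.

\begin{prop}\label{prop:mode}
The problem \eqref{mode}, \eqref{mode-bc} has a solution $u\in C([0,\infty);H^1)\cap C^1([0,\infty);L^2)$, and
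\begin{equation}\label{mode-est}
\max\big\{\|\partial_yu(t)\|,\|\partial_tu(t)\|\big\}\le12K^3n^3e^{\rho t}d,\qquad\rho:=1+(M|k|)^{1/3}.
\end{equation}
\end{prop}

We recall the energy inequality in Section~\ref{sec:energy}, construct $u$ in Section~\ref{sec:construct}, and prove \eqref{mode-est} in Section~\ref{sec:rate}.

\subsection{The energy inequality}\label{sec:energy}

The operator $L$ is the wave operator plus terms of lower order, so the following textbook facts apply (see \cite[Chapter~3]{LM} and \cite[Chapters~3 and~4]{Pazy}). Let $V=H^1_0(0,1)$ for Dirichlet conditions and $V=H^1(0,1)$ for Neumann conditions. For data in $V\times L^2$ and $F\in L^2_tL^2$, the equation $Lw=F$ has a unique weak solution in $L^2_tV\cap H^1_tL^2$ on any bounded time interval, and this solution lies in $C_tV\cap C^1_tL^2$. The same holds for systems of such equations coupled by bounded linear maps from the energy space to $L^2$. If the data vanish and $F\in C^1_tL^2$, then $w\in C^2_tL^2\cap C^1_tH^1\cap C_tH^2$.

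Put $E(w):=(\|Dw\|^2+\|\partial_yw\|^2)^{1/2}$. Since $U$ is real, testing the equation with $Dw$ gives
\[
\frac12\frac d{dt}E(w)^2+\|\partial_yw\|^2=\Re\langle Lw,Dw\rangle .
\]
Hence, for either boundary condition,
\begin{equation}\label{energy}
E(w)(t)\le E(w)(0)+\int_0^t\|Lw(s)\|\,ds.
\end{equation}

\subsection{Two coupled wave equations}\label{sec:construct}

Let $(p,f)$ be the global solution of
\begin{equation}\label{system}
\left\{
\begin{aligned}
Lp&=f, & \partial_yp|_{y=0,1}&=0, & (p,\partial_tp)|_{t=0}&=(0,0),\\
Lf&=ik\big(2U''Dp+U'''IDp\big),\quad & f|_{y=0,1}&=0,\quad & (f,\partial_tf)|_{t=0}&=(\ui,\uti-ikU'I\ui).
\end{aligned}
\right.
\end{equation}
Since $f\in C^1_tL^2$, we have $p\in C^2_tL^2\cap C^1_tH^1\cap C_tH^2$. Define
\begin{equation}\label{def-u}
\psi:=Ip,\qquad u:=f+ikU'D\psi .
\end{equation}
Then $u\in C_tH^1\cap C^1_tL^2$. We claim that $u$ solves \eqref{mode}, \eqref{mode-bc}.

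We have $\partial_y(L\psi)=Lp+ikU'D\psi=u$, and $L\psi=-\partial_yp=0$ at $y=0$. Therefore
\begin{equation}\label{Lpsi}
L\psi=Iu .
\end{equation}
By the product rule and \eqref{Lpsi},
\[
L(U'D\psi)=U'DIu-2U''Dp-U'''IDp .
\]
After multiplication by $ik$, the last two terms cancel $Lf$, and we obtain $Lu=ikU'DIu$.

Clearly $u=0$ at $y=0$. At $y=1$ we have $u=ikU'D\psi$ and $\partial_y^2\psi=0$, so \eqref{Lpsi} multiplied by $ikU'(1)$ is exactly \eqref{mode-bc}. At $t=0$ we have $D\psi=0$, so $u=\ui$, and \eqref{Lpsi} gives $\partial_tD\psi=I\ui$, so $\partial_tu=\uti$. This proves the claim.

\subsection{The growth rate}\label{sec:rate}

Set $X:=E(p)$, $Y:=\|f\|$ and $Z:=E(f)$. From \eqref{energy} and the identity $f(t)=e^{-t}f(0)+\int_0^te^{s-t}Df(s)\,ds$ we get
\[
X(t)\le\int_0^tY,\qquad Y(t)\le Y(0)+\int_0^tZ,\qquad Z(t)\le Z(0)+M|k|\int_0^tX .
\]
The factor $|k|$ occurs only once in this cycle of three inequalities, which explains the index 3. Indeed, since $M|k|\le\rho^3$, the function $N:=\rho^2X+\rho Y+Z$ satisfies $N(t)\le N(0)+\rho\int_0^tN$. Thus
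\begin{equation}\label{N}
X+Y+Z\le N\le N(0)e^{\rho t}\le6Kn\,e^{\rho t}d .
\end{equation}
In the last step we used $X(0)=0$, $Y(0)\le d$, $Z(0)\le(2+Kn)d$ and $\rho\le1+2Kn$.

By \eqref{def-u} and \eqref{Lpsi},
\[
\partial_yu=\partial_yf+ik\big(U''D\psi+U'Dp\big),\qquad
\partial_tu=Df-f+ikU'\big(Iu+\partial_yp-ikUD\psi\big).
\]
Since $\|D\psi\|\le X$ and $\|Iu\|\le Y+n\|U'\|_{L^\infty}X$, it follows that
\[
\|\partial_yu\|\le Z+KnX,\qquad\|\partial_tu\|\le Z+Y+Kn(Y+KnX).
\]
Both are at most $2K^2n^2(X+Y+Z)$, so \eqref{N} gives \eqref{mode-est}. Proposition~\ref{prop:mode} is proved.\qed

\subsection{Uniqueness and summation}\label{sec:sum}

Let $u$ be a Fourier coefficient of a weak solution with zero data, and let $g(t):=u(t,1)$. Condition \eqref{mode-bc} reads
\[
g'=-ikU(1)g+ikU'(1)\int_0^1u\,dy .
\]
Hence $g\in W^{2,\infty}_{\rm loc}$ and $g(0)=g'(0)=0$. The function $\tilde u:=u-yg$ has zero data and vanishes on both walls. The equation for $g$, its time derivative and \eqref{mode} give $\|L\tilde u\|+|g'|\le C_k(E(\tilde u)+|g|)$. By \eqref{energy} and Gronwall's lemma, $\tilde u=0$ and $g=0$. This proves uniqueness.

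We now restore the index $k$. By uniqueness, $u_{-k}=\overline{u_k}$. Since $d_k\le e^{-\sigma|k|^{1/3}}\mathcal N_\sigma$, estimate \eqref{mode-est} yields
\[
e^{\eta(t)|k|^{1/3}}\max\big\{\|\partial_yu_k(t)\|,\|\partial_tu_k(t)\|\big\}\le12K^3e^t\mathcal N_\sigma\,n^3e^{-\eps|k|^{1/3}} .
\]
Moreover $n^3e^{-\eps|k|^{1/3}}\le\max\{1,4/\eps\}^9$, because $s^9e^{-\eps s}\le(9/(e\eps))^9$ for $s\ge0$. So $\sum_ku_ke^{ikx}$ converges on $[0,T)$ to a real weak solution satisfying \eqref{main-est}. If $U'(1)=0$, the conditions \eqref{Dir} and \eqref{Inv} are equivalent, as noted in Section~\ref{sec:wall}. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem \ref{thm:Dir}}\label{sec:Dir}

At each frequency, the problem \eqref{mode} with $u|_{y=1}=0$ has a unique global solution, by Section~\ref{sec:energy}. The only question is how fast it grows with $k$. We first exhibit growing modes, and then bound the growth when $U(1)\neq0$.

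\subsection{Growing modes: proof of (ii) and (iii)}

We use the following properties of the Airy functions \cite[\S\S9.2, 9.7, 9.10]{DLMF}. They are linearly independent entire solutions of $\Omega''=\zeta\Omega$, of order $3/2$ and real on the real axis. One has $\Ai>0$ on $[0,\infty)$ and $\int_{-\infty}^\infty\Ai=1$. As $\zeta\to\infty$ in a closed subsector of $|\arg\zeta|<\pi/3$, with $\tau=\frac23\zeta^{3/2}$,
\begin{equation}\label{airy}
\Ai\sim\frac{e^{-\tau}}{2\sqrt\pi\,\zeta^{1/4}},\qquad
\Ai'\sim-\frac{\zeta^{1/4}e^{-\tau}}{2\sqrt\pi},\qquad
\Bi\sim\frac{e^{\tau}}{\sqrt\pi\,\zeta^{1/4}},\qquad
\Bi'\sim\frac{\zeta^{1/4}e^{\tau}}{\sqrt\pi}.
\end{equation}
The primitive $\mathcal A(z):=\int_z^{+\infty}\Ai$ is familiar from the Orr--Sommerfeld theory of Couette flow \cite{DR}. The next fact is known (see the appendix of \cite{AH} for numerical values); we include a proof.

\begin{lemma}\label{lem:zero}
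The function $\mathcal A$ has a zero $z_*$ with $\Im z_*<0$.
\end{lemma}
\begin{proof}
It is positive on $[0,\infty)$ and tends to $1$ at $-\infty$, so it has finitely many real zeros. If it had no others, Hadamard's factorisation theorem would give $\mathcal A(z)=P(z)e^{cz}$ with a polynomial $P$. This is impossible, as $\mathcal A$ decays faster than any exponential at $+\infty$. The non-real zeros come in conjugate pairs.
\end{proof}

\begin{prop}\label{prop:modes}
Let $U=b-y$ with $b\in\{1,2\}$. For every large $k\in\mathbb N$, the equation in \eqref{mode} has a solution $e^{\lambda_kt}h_k(y)$ with $h_k\in H^1_0(0,1)$, $\|h_k'\|=1$ and $|\lambda_k|\le Ck$, such that
\[
\Re\lambda_k\ge ck^{1/2}\quad\text{if }b=1,\qquad\Re\lambda_k\ge ck^{1/3}\quad\text{if }b=2 .
\]
The constants $c,C>0$ do not depend on $k$.
\end{prop}
\begin{proof}
Let $q:=(\lambda+1)(\lambda+ikU)$. We look for $\lambda$ and $\omega\ne0$ with
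\begin{equation}\label{omega}
\omega''=q\omega,\qquad\omega'(0)=0,\qquad\int_0^1\omega\,dy=0 .
\end{equation}
Then $h:=I\omega$ belongs to $H^1_0$. The function $qh-q'Ih-h''$ vanishes at $y=0$, and its derivative is $q\omega-\omega''=0$ because $q''=0$. So it vanishes identically, which means that $e^{\lambda t}h$ solves the equation in \eqref{mode}.

For a complex parameter $\kappa\neq0$, set
\[
\lambda:=-1-\frac{i\kappa^3}k,\qquad z:=\kappa\Big(b-1+\frac ik-\frac{\kappa^3}{k^2}\Big),\qquad\zeta:=z+\kappa .
\]
Then $q=\kappa^2(z+\kappa(1-y))$. The first two conditions in \eqref{omega} are therefore satisfied by the non-zero function
\[
\omega(y):=\Big(\Ai-\frac{\Ai'(\zeta)}{\Bi'(\zeta)}\Bi\Big)\big(z+\kappa(1-y)\big),
\]
provided $\Bi'(\zeta)\ne0$. The third condition becomes $\Delta=0$, where
\[
\Delta:=\kappa\int_0^1\omega\,dy=\mathcal A(z)-\mathcal A(\zeta)-\frac{\Ai'(\zeta)}{\Bi'(\zeta)}\int_z^\zeta\Bi .
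\]
Suppose that $z$ stays bounded and $\kappa\to\infty$ in a closed subsector of $|\arg\kappa|<\pi/3$. By \eqref{airy}, $\Bi'(\zeta)\neq0$ eventually, and $\int_z^\zeta\Bi=O(|\zeta|e^{\Re\tau})$, as one sees by integrating through the origin. Hence $\Delta-\mathcal A(z)=O(|\zeta|e^{-\Re\tau})$ tends to zero uniformly. We now choose $\kappa$ in terms of a variable $\xi$ in a small disc centred at a point $\xi_*$.

If $b=1$, take $\kappa=k^{1/2}\xi$, and let $\xi_*^4=-z_*$ with $0<\arg\xi_*<\pi/4$. Then
\[
z=-\xi^4+O(k^{-1/2}),\qquad\Re\lambda=k^{1/2}\Im\xi^3-1,\qquad\Im\xi_*^3>0 .
\]
If $b=2$, take $\kappa=k^{2/3}+\xi$ and $\xi_*=-z_*/3$. Then
\[
z=-3\xi+O(k^{-1/3}),\qquad\Re\lambda=3k^{1/3}\Im\xi+O(1),\qquad\Im\xi_*>0 .
\]
In both cases $\Delta$ is holomorphic in $\xi$ for large $k$. It converges uniformly on the disc to $\mathcal A(-\xi^4)$, respectively $\mathcal A(-3\xi)$, which is not constant and vanishes at $\xi_*$. By Hurwitz's theorem, $\Delta$ has a zero $\xi_k$ with $\xi_k\to\xi_*$. The corresponding $\lambda$ and $h/\|h'\|$ have the stated properties.
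\end{proof}

We now superpose these modes. With $k_0$ large, consider the data
\[
(\ui,\uti):=2\Re\sum_{k\ge k_0}c_k\,(h_k,\lambda_kh_k)\,e^{ikx}.
\]
By uniqueness at each frequency, a weak solution on $[0,T)$ must have $u_k=c_ke^{\lambda_kt}h_k$ for $k\ge k_0$. By Definition~\ref{def:weak}, the sequence $c_ke^{T'\Re\lambda_k}$ is then bounded for each $T'<T$.

For $b=1$, take $c_k=\exp(-k^{1/2}/\log k)$. The data lie in $\G^m_\sigma H^1_0\times\G^m_\sigma L^2$ for all $m>2$ and $\sigma>0$, and the sequence is unbounded for every $T'>0$. For $b=2$, take $c_k=\exp(-2\sigma k^{1/3})$. The data lie in $\G^3_\sigma H^1_0\times\G^3_\sigma L^2$, and the sequence is unbounded for $T'>2\sigma/c$. This proves (ii) and (iii).\qed

\subsection{A boundary corrector: proof of (i)}

Choose $\delta\in(0,1)$ and $c_0>0$ such that $|U|\ge c_0$ on $J:=[1-\delta,1]$. In this subsection, constants depend only on $U$. We shall remove the trace at $y=1$ of the solution of Proposition~\ref{prop:mode} by means of a wave that enters through the upper wall. Its Laplace transform is given by the following lemma, whose proof is a standard WKB diagonalisation.

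\begin{lemma}\label{lem:cone}
Let $q=(\lambda+1)(\lambda+ikU)$. There is $C_1\ge1$ such that, for all $k$ and $\Re\lambda\ge C_1n^{1/3}$, the equation $\Phi'''=q\Phi'-q'\Phi$ has a solution on $J$, holomorphic in $\lambda$, with $\Phi'(1)=1$ and
\begin{equation}\label{cone}
|\Phi|+|\Phi'|+|q|^{-1/2}|\Phi''|\le Ce^{-(1-y)\Re\lambda/2}.
\end{equation}
\end{lemma}
\begin{proof}
Let $s=\Re\lambda$, $\mu=\lambda+1$, $A=\lambda+ikU$ and $\nu=\sqrt\mu\sqrt A$, with principal square roots. The concavity of the cosine on $[-\pi/2,\pi/2]$, applied to $\arg\mu$ and $\arg A$, gives
\[
\Re\nu\ge\frac s2\,\frac{|\mu|+|A|}{\sqrt{|\mu||A|}}\ge s .
\]
As $|\mu|+|A|\ge|A-\mu|\ge c_0|k|$, we also get
\[
|A|\Re\nu\ge\frac s2\sqrt{(|\mu|+|A|)|A|}\ge\frac12s^{3/2}(c_0|k|)^{1/2}.
\]
Hence $\theta:=\nu'/\nu=ikU'/(2A)$ satisfies $|\theta|\le Kc_0^{-1/2}C_1^{-3/2}\Re\nu$.

In the unknowns $a_\pm=\Phi'\pm\Phi''/\nu$ and $a_0=\nu\Phi-\Phi''/\nu$, the equation becomes
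\[
a_\pm'=\pm\nu a_\pm\mp\theta\,(2\nu\Phi+\Phi''/\nu),\qquad a_0'=\theta\,(3\nu\Phi+\Phi''/\nu).
\]
Thus $a=(a_+,a_-,a_0)$ solves $a'=\operatorname{diag}(\nu,-\nu,0)\,a+\theta Ba$, with a numerical matrix $B$. Choose $C_1$ so large that $|\theta|\,\|B\|\le\frac18\Re\nu$, and take $a(1-\delta)=(1,0,0)$. Let $\ell:=(|a_-|^2+|a_0|^2)^{1/2}$. As long as $\ell\le|a_+|/2$, we have $|a|\le2|a_+|$ and so, almost everywhere,
\[
|a_+|'\ge\tfrac34|a_+|\Re\nu,\qquad\ell'\le\tfrac14|a_+|\Re\nu .
\]
Then $|a_+|/2-\ell$ increases, so these inequalities hold on all of $J$. Consequently
\[
|a(y)|\le2e^{-3s(1-y)/4}|a_+(1)|,\qquad|\Phi'(1)|=\tfrac12|a_+(1)+a_-(1)|\ge\tfrac14|a_+(1)|.
\]
Dividing $\Phi$ by $\Phi'(1)$ and using $|\nu|\ge1$, we obtain \eqref{cone}.
\end{proof}

Let $u^\sharp$ be the solution of Proposition~\ref{prop:mode}, and let $g(t):=u^\sharp(t,1)$, extended by zero to $t<0$. Put $C_0:=C_1+2+M^{1/3}$ and $r:=C_0n^{1/3}$, so that $r\ge\rho+1$. Since $g(0)=0$, \eqref{mode-bc} and \eqref{mode-est} give
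\[
\|e^{-rt}g\|_{L^2(\mathbb R)}+\|e^{-rt}Dg\|_{L^2(\mathbb R)}\le Cn^4d .
\]
For $y\in J$, let $W(\cdot,y)$ be the inverse Laplace transform of $\hat g(\lambda)\Phi(\lambda,y)$, and set $w:=\partial_yW$. Then $Lw=ikU'DW$ and $w(t,1)=g(t)$. By Plancherel's theorem, \eqref{cone} and the bound $|q|^{1/2}\le Cn|\lambda+1|$,
\begin{equation}\label{w-est}
\big\|e^{-rt}(w,Dw,\partial_yw)\big\|_{L^2(\mathbb R\times J)}\le Cn^5d .
\end{equation}
Moreover, $e^{\lambda(1-y)/2}\hat g\Phi$ is holomorphic for $\Re\lambda>r$, with bounded $L^2$ norms on vertical lines. By the Paley--Wiener theorem, $W(t,y)=0$ for $t<(1-y)/2$.

For $t<T_0:=\delta/4$, the function $W$ therefore vanishes when $y<1-\delta/2$. We extend it by zero to $y\in(0,1)$. Then $W=Iw$, and $w$ solves \eqref{mode} on $(0,T_0)$ with zero initial data. It follows that $u:=u^\sharp-w\in L^2_tH^1_0\cap H^1_tL^2$ is the solution of the Dirichlet problem. By \eqref{energy}, \eqref{mode-est} and \eqref{w-est},
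\[
E(u)(t)\le E(u)(0)+Kn\int_0^t\big(\|Du^\sharp\|+\|Dw\|\big)\,ds\le Cn^6e^{C_0n^{1/3}t}d,\qquad0\le t<T_0 .
\]
Summing over $k$ as in Section~\ref{sec:sum} proves (i).\qed

\section{Conclusion and remarks on the remaining shear flows}\label{sec:conclusion}

With the condition \eqref{Inv}, the linearised system is well-posed in Gevrey class 3 for every shear flow in $W^{3,\infty}(0,1)$. With the condition \eqref{Dir}, it is so except possibly when $U(1)=0\ne U'(1)$. We have shown that it fails for one flow of this kind, and we have not proved that it fails for all of them.

For these flows, as for all others, the Dirichlet problem is at least well-posed in Gevrey class 2. To see this, let $\alpha>0$, and let $E_\alpha$ be the energy $E$ computed with the measure $e^{-2\alpha y}dy$. Young's inequality gives $\|e^{-\alpha y}Iw\|\le\alpha^{-1}\|e^{-\alpha y}w\|$. Testing \eqref{mode} with $e^{-2\alpha y}Du$ then yields
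\[
\frac12\frac d{dt}E_\alpha(u)^2\le\Big(\alpha+\frac{K|k|}\alpha\Big)E_\alpha(u)^2 .
\]
Since $e^{-\alpha}E\le E_\alpha\le E$, the choice $\alpha=\eps|k|^{1/2}$ for $k\neq0$ gives
\[
E(u)(t)\le\exp\big(|k|^{1/2}(\eps+\eps t+Kt/\eps)\big)\,E(u)(0).
\]
As $\eps>0$ is arbitrary, data in $\G^2_\sigma H^1_0\times\G^2_\sigma L^2$ generate a local solution for every $\sigma>0$. By Theorem~\ref{thm:Dir}(ii), the index 2 is the best possible for the Dirichlet problem around a general shear flow.

\begin{thebibliography}{99}

\bibitem{AH} Y.~Almog and B.~Helffer, \emph{Eigenvalues of the linearized Navier--Stokes operator near locally Couette laminar flows}, with an appendix by F.~Nicoleau, arXiv:2609.12029 (2026).

\bibitem{DKS} F.~De Anna, J.~Kortum and S.~Scrobogna, \emph{Gevrey-class-3 regularity of the linearised hyperbolic Prandtl system on a strip}, J. Math. Fluid Mech. \textbf{25} (2023); arXiv:2301.00205.

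\bibitem{DKS2} F.~De Anna, J.~Kortum and S.~Scrobogna, \emph{Quantitative aspects on the ill-posedness of the Prandtl and hyperbolic Prandtl equations}, Z. Angew. Math. Phys. \textbf{75} (2024), article 47.

\bibitem{DG} H.~Dietert and D.~G\'erard-Varet, \emph{Well-posedness of the Prandtl equations without any structural assumption}, Ann. PDE \textbf{5} (2019), article 8.

\bibitem{DR} P.~G.~Drazin and W.~H.~Reid, \emph{Hydrodynamic Stability}, second edition, Cambridge University Press, 2004.

\bibitem{GD} D.~G\'erard-Varet and E.~Dormy, \emph{On the ill-posedness of the Prandtl equation}, J. Amer. Math. Soc. \textbf{23} (2010), 591--609.

\bibitem{LMY} W.-X.~Li, N.~Masmoudi and T.~Yang, \emph{Well-posedness in Gevrey function space for 3D Prandtl equations without structural assumption}, Comm. Pure Appl. Math. \textbf{75} (2022), 1755--1797.

\bibitem{LX} W.-X.~Li and R.~Xu, \emph{Gevrey well-posedness of the hyperbolic Prandtl equations}, Commun. Math. Res. \textbf{38} (2022), 605--624.

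\bibitem{LYZ} W.-X.~Li, T.~Yang and P.~Zhang, \emph{Gevrey well-posedness of quasi-linear hyperbolic Prandtl equations}, arXiv:2401.11230 (2024).

\bibitem{LM} J.-L.~Lions and E.~Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vol.~I, Springer, 1972.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Chapter 9, \url{https://dlmf.nist.gov/9}.

\bibitem{Pazy} A.~Pazy, \emph{Semigroups of Linear Operators and Applications to Partial Differential Equations}, Springer, 1983.

\end{thebibliography}

\end{document}
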